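\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Per{\mathcal{P}}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{od}}
\newcommand{\hyp}[4]{{}_{#1}F_{#2}\!\left(\begin{matrix}#3\\#4\end{matrix}\,\bigg\vert\,x\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Classification of product identities for hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The formulas of Euler, Kummer, Clausen, Orr, Bailey, Ramanujan and Rothe--Hagen express certain products of two hypergeometric series as a single hypergeometric series. Some of them have recently been extended by polynomial perturbation of the factors. We determine all identities of this kind for factors of arbitrary orders, with arbitrary polynomial perturbations and arguments $\lambda x^k$, assuming that the factors are irreducible and not both algebraic. Up to rational multipliers, the answer consists of the classical formulas, their perturbations, and two further constructions. One multiplies the even part of a series by its odd part, and the other is a formula for ${}_3F_2$ attached to a cubic trinomial. In particular, a factor of order five or more must come from Lambert's series for the roots of a trinomial. The proof combines differential Galois theory with the geometry of regular polygons and reflections.
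\end{abstract}

\section{Introduction and preliminaries}

Throughout this paper a formal Laurent series $\sum_nc_nx^n$ is \emph{hypergeometric} if $A(n)c_n=B(n)c_{n+1}$ for all large $n$, where $A$ and $B$ are nonzero polynomials. The basic example, convergent or not, is
$$
{}_pF_q(a_1,\ldots,a_p;b_1,\ldots,b_q;x)=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_q)_n\,n!}x^n .
$$
Put $\theta=x\,d/dx$. A polynomial $P(\theta)$ multiplies the $n$-th coefficient by $P(n)$, and Karp \cite{Karp} calls the result a polynomial perturbation. We also allow rational coefficients. Thus $\Per(F)$ denotes the set of nonzero series $\sum_jr_j(x)\theta^jF$ with $r_j\in\C(x)$, which we call \emph{perturbations} of $F$.

We write $f\sim g$ if $f/g$ is a nonzero rational function. A series $h$ is \emph{essentially hypergeometric} if $h\sim H(x^m)$ with $H$ hypergeometric and $m\ge1$. Every perturbation of a hypergeometric series $F$ has this property, since for large $n$ the $n$-th coefficient of $x^i\theta^jF$ is that of $F$ times a rational function of $n$.

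We call ${}_pF_q$ \emph{irreducible} if none of the numbers $a_i$, $a_i-b_j$ is an integer. Its differential equation, of \emph{order} $\max(p,q+1)$, is then irreducible \cite[\S3.2]{Katz}. By the contiguous relations, irreducible series whose parameters differ by integers have the same perturbations. A series $f$ is \emph{admissible} if $f\sim\Phi(\lambda x^k)$, where $\Phi$ is a perturbation of an irreducible ${}_pF_q$, $\lambda\ne0$ and $k\ge1$. This class includes all extensions of irreducible series by parameter pairs with positive integral differences.

Product identities are among the oldest results of the subject. Those of Euler and Kummer have one elementary factor:
\begin{gather}
(1-x)^{a+b-c}{}_2F_1(a,b;c;x)={}_2F_1(c-a,c-b;c;x),\label{eq:Euler}\\
e^{-x}{}_1F_1(a;c;x)={}_1F_1(c-a;c;-x),\qquad e^{-x}{}_1F_1(a;2a;2x)={}_0F_1(a+\tfrac12;x^2/4).\label{eq:Kummer}
\end{gather}
The work of Clausen \cite{Clausen} and Orr \cite{Orr} gives, for $c=a+b+\frac12$,
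\begin{gather}
{}_2F_1(a,b;c;x)^2={}_3F_2(2a,2b,a+b;c,2a+2b;x),\label{eq:Clausen}\\
{}_2F_1(a,b;c;x)\,{}_2F_1(\tfrac12-a,\tfrac12-b;2-c;x)={}_3F_2(\tfrac12,\tfrac12+a-b,\tfrac12-a+b;c,2-c;x).\label{eq:Orr}
\end{gather}
Bailey \cite{Bailey} collected the confluent formulas, including those of Ramanujan and Preece; his list is reproduced in \cite{OS}. The Rothe--Hagen convolution \cite[\S5.4]{GKP} supplies identities of every order.

More recent work concerns perturbations. Miller and Paris \cite{MP} perturbed Euler's transformation and Kummer's first one. Karp \cite{Karp} perturbed \eqref{eq:Clausen} and proposed finding perturbations of the other product identities. Karp and Shukla \cite{KS} obtained further extensions of \eqref{eq:Clausen}. As they explain, a given product can be tested algorithmically, and Goursat \cite{Goursat} studied when the square of a Gauss series is hypergeometric. To our knowledge, no classification of products in arbitrary order has been published.

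Our goal is to provide one. Theorem~\ref{th:main} lists all pairs of admissible series, not both algebraic, whose product is essentially hypergeometric. The product may be reducible and may be a series in any power of $x$. Reducible factors and pairs of algebraic factors are not classified here.

The tools come from the study of hypergeometric Galois groups by Beukers and Heckman \cite{BH} and Katz \cite{Katz}. In particular, the use of the reflection subgroup and the connection between imprimitive equations and the coverings $x=z^a(1-z)^b$ are due to them. Tensor decompositions of hypergeometric sheaves are studied in \cite{KRT}, and algebraic relations between holonomic functions in \cite{RS}. Nakano \cite{Nakano} used multiplicities of exponential factors to rule out reductions of a triple product. In our problem, a product of two particular solutions can generate much less than the tensor product of their equations. Most of the work consists in controlling this cancellation.

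Section~2 presents the list and shows that each entry is a product identity. Section~3 proves that the list is complete, and Section~4 records what remains open.

\section{Perturbations of the product identities}

Let $\mathcal B$ be the set of perturbations of all series ${}_0F_1(c;x)$. Let $\mathcal C$ be the set of perturbations of all irreducible series ${}_2F_1(a,b;a+b+\frac12;x)$. For $\nu=1,\frac32,2,\frac52,\ldots$ let $z_\nu=x+\cdots$ be the power series solving $z(1-z)^{\nu-1}=x$. Lambert's expansion \cite[\S5.4]{GKP} reads
\begin{equation}\label{eq:Lambert}
(1-z_\nu)^{-r}=\sum_{n=0}^\infty\frac{r}{\nu n+r}\binom{\nu n+r}{n}x^n .
\end{equation}
Denote by $\mathcal L_\nu$ the multiplicative group of the series $R(z_\nu)(1-z_\nu)^r$, with $R\ne0$ rational and $r\in\C$. We write $\tilde F(x)=F(-x)$ and $F(x)=F_\ev(x^2)+xF_\od(x^2)$.

The list consists of the following pairs $(f,g)$ of nonzero series. Here $E,E_1,E_2\in\mathcal B$.
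\begin{enumerate}
\item[(P1)] \emph{Elementary:} $(e^x,e^{\mu x})$, $\big((1-x)^a,(1+x)^a\big)$ and $\big((1-x^2)^a,(1-x)^{-a}\big)$.
\item[(P2)] \emph{Euler:} $f=(1-x)^{a+b-c}$ and $g\in\Per({}_2F_1(a,b;c;x))$.
\item[(P3)] \emph{Kummer I:} $f=e^{-x}$ and $g\in\Per({}_1F_1(a;c;x))$.
\item[(P4)] \emph{Kummer II:} $\big(e^x,E(x^2/4)\big)$ and $\big(e^{-x},e^xE(x^2/4)\big)$.
\item[(P5)] \emph{Bailey:} $(E_1,E_2)$ and $\big(e^xE_1(x^2/4),e^{-x}E_2(x^2/4)\big)$.
\item[(P6)] \emph{Bailey--Ramanujan:} $(f,\tilde f)$ with $f\in\Per(F)$, where $F$ is an irreducible ${}_0F_1$, ${}_0F_2$, ${}_1F_1$ or ${}_2F_0$.
\item[(P7)] \emph{Clausen:} $f,g\in\Per(y_1)$, where $y_1={}_2F_1(a,b;c;x)$ and $c=a+b+\frac12$.
\item[(P8)] \emph{Orr:} $f=Ly_1$ and $g=x^{c-1}Ly_2$. Here $y_1$ is as in (P7), $c\notin\Z$, $L=r_0(x)+r_1(x)\theta$ with rational $r_j$, and $y_2=x^{1-c}{}_2F_1(\frac12-a,\frac12-b;2-c;x)$.
\item[(P9)] \emph{Rothe--Hagen:} $f,g\in\mathcal L_\nu$ with integer $\nu$.
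\item[(P10)] \emph{Bisection:} $(F_\ev,F_\od)$, where $F$ belongs to $\mathcal B$, to $\mathcal C$ or to some $\mathcal L_\nu$.
\item[(P11)] \emph{Cubic:} $f(x^2)=1/(F\tilde F)$ and $g=F_\ev$ or $g=F_\od$, where $F\in\mathcal L_{3/2}$.
\end{enumerate}

\begin{theorem}\label{th:list}
For every pair in the list, $f$, $g$ and $fg$ are essentially hypergeometric.
\end{theorem}

\begin{proof}
Family (P1) is obvious. If $\phi'/\phi$ is rational, then $\phi\Per(F)=\Per(\phi F)$. Together with \eqref{eq:Euler} and \eqref{eq:Kummer}, this settles (P2)--(P4).

For (P5), the perturbations of ${}_0F_1(a;x)$ are spanned over $\C(x)$ by this series and ${}_0F_1(a+1;x)$. By the Chu--Vandermonde sum,
$$
{}_0F_1(a;x)\,{}_0F_1(b;x)=\sum_{n=0}^\infty\frac{(a+b+n-1)_n}{(a)_n(b)_n\,n!}x^n .
$$
Integer shifts of $a$ and $b$ multiply these coefficients by rational functions of $n$, and the claim follows.

For (P6), let $d$ be the order of $F$. The products $\theta^iF\cdot\theta^j\tilde F$ span a space of dimension at most $d^2$ over $\C(x)$. Its even elements therefore have dimension at most $d^2$ over $\C(x^2)$. The formulas in \cite{Bailey} give $F\tilde F=H(x^2)$, where $H$ is, up to scaling, a ${}_0F_3$, ${}_3F_8$, ${}_2F_3$ or ${}_4F_1$, respectively. For generic parameters $H$ is irreducible of order $d^2$, so $f\tilde f=h(x^2)$ with $h\in\Per(H)$.

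For special parameters, move them along a generic line with coordinate $s$ and argue over $\C(s)$. We obtain nonzero $p\in\C[s,x]$ and $A,B\in\C[s,n]$ such that the coefficients of $ph$ satisfy $Ac_n=Bc_{n+1}$ for large $n$. Remove the power of $s$ dividing $p$ and the power common to $A$ and $B$, and put $s=0$. If $A$ or $B$ then vanishes, $ph$ is a Laurent polynomial.

For (P7) and (P8), let $y,y_*$ solve the same Gauss equation and put $Y=yy_*$. Then $\theta Y=y\theta y_*+y_*\theta y$, and $2\,\theta y\,\theta y_*$ is a $\C(x)$-combination of $Y,\theta Y,\theta^2Y$. Hence so is $Ly\cdot L'y_*+L'y\cdot Ly_*$, for any first order operators $L,L'$. Take $y=y_*$ and use \eqref{eq:Clausen}, or take $L=L'$ and use \eqref{eq:Orr}.

The powers of $1-z_\nu$ span $\C(z_\nu)$ over $\C(x)$ if $\nu$ is an integer, and over $\C(x^2)$ otherwise. Let $\operatorname{Re}r>0$ and $j\in\Z$. By \eqref{eq:Lambert}, the $n$-th coefficient of $(1-z_\nu)^{-r-j}$ is eventually a rational function of $n$ times $\Gamma(\nu n+r)/(n!\,\Gamma(\nu n-n+r+1))$. Thus the elements of $\mathcal L_\nu$ are essentially hypergeometric for integer $\nu$, and their even and odd parts are so for all $\nu$. This proves (P9). Family (P10) follows from $2F_\ev F_\od=(F^2)_\od$ and the cases already treated.

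In (P11) we have $fF_\ev=(1/F)_\ev$ and $fF_\od=-(1/F)_\od$. It remains to examine $f$. The roots of $w(1-w)^2=x^2$ are $w_0=z_3(x^2)$ and $w_\pm=1-z_{3/2}(\pm x)$, and $w_+w_-=(1-w_0)^2$. Write $F=R(w_+)w_+^r$. Since $R(w_0)R(w_+)R(w_-)\in\C(x^2)$,
\begin{equation}\label{eq:norm}
f\sim R(z_3)(1-z_3)^{-2r}\in\mathcal L_3.\qedhere
\end{equation}
\end{proof}

\begin{remark}
Applied to \eqref{eq:Clausen}, bisection gives a two-parameter identity ${}_4F_3\cdot{}_4F_3={}_6F_5$. Family (P11) with $F=(1-z_{3/2})^{-r}$ gives
$$
\hyp32{-\frac{2r}3,\frac{1-2r}3,\frac{2-2r}3}{\frac12-r,\ 1-r}
\hyp32{\frac r3,\frac{1+r}3,\frac{2+r}3}{\frac12,\ 1+r}
=\hyp32{-\frac r3,\frac{1-r}3,\frac{2-r}3}{\frac12,\ 1-r}.
$$
Both constructions are simple, but we have not met them in the tables of product formulas.
\end{remark}

\section{Completeness of the list}

The main result of the paper is the converse of Theorem~\ref{th:list}.

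\begin{theorem}\label{th:main}
Let $f$ and $g$ be admissible series which are not both algebraic. Then $fg$ is essentially hypergeometric if and only if, after possibly interchanging $f$ and $g$,
$$
f\sim f_\circ(\lambda x^d),\qquad g\sim g_\circ(\lambda x^d)
$$
for some $\lambda\ne0$, some integer $d\ge1$ and some pair $(f_\circ,g_\circ)$ from \emph{(P1)--(P11)}.
\end{theorem}

The proof is divided into seven lemmas. In all of them $f$ and $g$ are as in the theorem and $h=fg$ is essentially hypergeometric. We denote by $k,l,m$ the powers of $x$ in the representations of $f,g,h$.

\subsection{The Galois group of a product}

We use standard differential Galois theory \cite{PS}. Let $K\ni f,g$ be the Picard--Vessiot field over $\C(x)$ of the minimal equations of $f$ and $g$. Let $G$ be its Galois group and $G^0$ the identity component. The formal monodromy $\tau\in G$ at the origin fixes Laurent series. For $y=f,g,h$, the span $V_y$ of the orbit $Gy$ is the solution space of the minimal equation of $y$. We call the pairs $(u,w)=(\gamma f,\gamma g)$, $\gamma\in G$, \emph{branches}. Every branch satisfies $uw\in V_h$.

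A substitution $x\mapsto x^k$ replaces a Galois group by a normal subgroup of finite index, whose cosets are represented by powers of the monodromy at the origin. So it changes neither the identity component nor the orbit of a Laurent series. Hence $V_f$ and $V_g$ are isomorphic images of the full solution spaces of irreducible hypergeometric equations, and $G$ is reductive. For the same reason, when $k=l$ we may discard the rational factors and take $x^k$ as the variable.

Every hypergeometric series is annihilated by an operator of the form $B(\theta)-xA(\theta)$. The local structure of these operators is classical \cite[\S2]{BH}, \cite[Ch.~3]{Katz}. It shows that a non-rational $y\sim H(x^m)$, with $H$ hypergeometric, is of one of two kinds.
\begin{itemize}
\item \emph{Non-confluent.} The equation is Fuchsian. The points of $\C^*$ at which $V_y$ has nontrivial monodromy form a set $\Sigma_y=\{x^m=\mathrm{const}\}$. Each of these monodromies $\sigma$ is a \emph{reflection}, meaning that $\sigma-1$ has rank one, and they all have the same determinant.
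\item \emph{Confluent.} The singularities in $\C^*$ are apparent, and exactly one of $0,\infty$ is irregular. The formal solutions there have exponential factors $\exp(vx^\kappa)$ with $|\kappa|=m/n$. The nonzero $v$ have multiplicity one and form the vertex set $\Pi_y$ of a regular $n$-gon centred at $0$, where $n\ge1$. For an irreducible ${}_pF_q$ we have $n=|q+1-p|$, and $v=0$ has multiplicity $\min(p,q+1)$.
\end{itemize}
For rational $h$ we put $\Sigma_h=\Pi_h=\emptyset$.

A subgroup of $G$ that acts trivially on exactly one of $V_f,V_g$ acts nontrivially on $V_h$. Apply this to the local monodromies and the exponential tori. It follows that $f$ and $g$ are both non-confluent, or both confluent with the same irregular point.

Two more standard facts will be used without comment. If $f\mapsto g$ extends to a $G$-linear map $V_f\to V_g$, then $g\in\Per(f)$. If $\phi\in K$ spans a $G$-stable line and has trivial monodromy at all points of $\C^*$, then $\phi$ is a rational function times a power of $x$ times its exponential factor.

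\begin{lemma}\label{lm:tensor}
Let $A,B$ be automorphisms of spaces of dimension at least $2$. If $A\otimes B-1$ has rank at most one, then $A$ and $B$ are scalar.
\end{lemma}
\begin{proof}
The kernel contains a hyperplane. So for every $u\ne0$ it contains some $u\otimes w\ne0$, and $u$ is an eigenvector of $A$. The same argument applies to $B$.
\end{proof}

\begin{lemma}\label{lm:Cartan}
Let $S\subset G$ be connected and reductive. Suppose that $V_f$ and $V_g$ are multiplicity-free $S$-modules spanned by $Sf$ and $Sg$. Then there are irreducible constituents $U\subset V_f$ and $W\subset V_g$, with highest weight vectors $u_+$ and $w_+$, such that multiplication embeds into $V_h$ the irreducible module $C\subset U\otimes W$ generated by $u_+\otimes w_+$.
\end{lemma}
\begin{proof}
Order the weights of a maximal torus by a generic linear functional. The largest weights of $V_f$ and $V_g$ are highest weights of multiplicity one; let $u_+,w_+$ be their vectors. For generic $s\in S$, the top weight component of $sh=sf\cdot sg$ is a nonzero multiple of $u_+w_+$. Thus $0\ne u_+w_+\in V_h$, and the claim follows from the irreducibility of $C$.
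\end{proof}

The module $C$ is the Cartan component of $U\otimes W$. It is spanned by the tensors $u\otimes w$ with $(u,w)$ in the irreducible variety $Y=S(u_+,w_+)$. Every nonempty open subset of $Y$ projects onto spanning subsets of $U$ and $W$.

\begin{lemma}\label{lm:bisect}
Let $f$ be a perturbation of an irreducible ${}_0F_3$ or ${}_4F_3$. Suppose that $V_f$ splits over $\C(\sqrt x)$ into two planes interchanged by $\tau$. Then, after scaling $x$, we have $f=F_\ev$, where $F$ is a perturbation of an irreducible ${}_0F_1$ or ${}_2F_1$, respectively. The components of $f$ in the two planes are $\frac12F(\pm\sqrt x)$.
\end{lemma}
\begin{proof}
The monodromies at $0$ and, for ${}_4F_3$, at $\infty$ interchange the planes. Their eigenvalues therefore come in opposite pairs. So modulo $\Z$ the upper parameters, and the lower parameters with $1$ appended, fall into pairs $\{c/2,(c+1)/2\}$. Our series is then contiguous to the even part of an irreducible ${}_0F_1$ or ${}_2F_1$, which gives $f=F_\ev$. The functions $F(\pm\sqrt x)$ generate non-isomorphic irreducible modules over $\C(\sqrt x)$, and these must be the two planes.
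\end{proof}

\subsection{The confluent case}

\begin{lemma}\label{lm:confluent}
If $f$ and $g$ are confluent, the conclusion of Theorem~\ref{th:main} holds.
\end{lemma}
\begin{proof}
The exponential torus at the irregular point lies in $G^0$. It splits $V_f,V_g,V_h$ into weight spaces indexed by the exponential factors, and weights add under multiplication. The algebraic functions in $K$ are unramified in $\C^*$, so $G/G^0$ is generated by $\tau$, and also by the formal monodromy at $\infty$. Hence all branches are $G^0$-translates of $(f,g)$, and all weight components $u_v,w_{v'}$ of a generic branch are nonzero.

The component of $uw$ of weight $\xi$ is $\sum_{v+v'=\xi}u_vw_{v'}$. So every weight of $V_h$ is a sum $v+v'$, and \emph{a sum with only one representation is a weight of $V_h$}. In particular $f$ and $g$ have the same $\kappa$, since otherwise $V_h$ would have an exponent with two terms. We therefore identify weights with the numbers $v$. Let $\Lambda_y$ be the set of weights of $V_y$, and put $n=|\Pi_f|$, $n'=|\Pi_g|$. The vertices of a Minkowski sum have only one representation, so
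\begin{equation}\label{eq:hull}
\operatorname{conv}\Lambda_h=\operatorname{conv}\Lambda_f+\operatorname{conv}\Lambda_g .
\end{equation}

Over $\C(x^k)$, the formal monodromy at the irregular point permutes the $G^0$-isotypic components of $V_f$ transitively and preserves the zero weight space. So each component contains a nonzero weight, which is simple, and is therefore irreducible. Each component also contains the weight $0$ if $V_f$ does. The same holds for $g$, and Lemma~\ref{lm:Cartan} applies with $S=G^0$. Projecting $C$ to $U_v\otimes W_{v'}$ shows the following, together with its analogue for $U$ and $W$ interchanged:
\begin{equation}\label{eq:nocancel}
\text{if $v'\ne0$ is a weight of $W$, then }\dim(V_h)_{v+v'}\ge\dim U_v\text{ for all }v.
\end{equation}

Suppose for a moment that $n=n'$ and $|\Pi_h|=2n$. Then $k=l$ and $m=2k$, so in the variable $x^k$
\begin{equation}\label{eq:even}
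fg\sim\tilde f\tilde g .
\end{equation}
When using \eqref{eq:even}, we enlarge $K$ to contain $\tilde f$ and $\tilde g$ and absorb the rational factor into $\tilde f$. We denote by $\tilde u,\tilde w$ their images under the element of $G^0$ that gives the branch $(u,w)$.

\smallskip
\emph{Case 1: $0$ belongs to $\Lambda_f$ or $\Lambda_g$}, say to $\Lambda_f$. By \eqref{eq:nocancel} with $v=0$, the polygons $\Pi_g$ and $\Pi_h$ have a common vertex, and $\dim U_0=1$. Now \eqref{eq:hull} gives $|v+v'|\le|v'|$, hence $\operatorname{Re}(v\overline{v'})<0$, for all $v\in\Pi_f$ and $v'\in\Pi_g$. The vertices of a regular polygon sum to zero unless there is only one. So $n=n'=1$, $U=V_f$ and $W=V_g$, and we may take $k=l=1$. Thus $\Lambda_f=\{0,v\}$, $\Pi_g=\{v'\}$, and $f$ is a perturbation of a ${}_1F_1$ or a ${}_2F_0$.

If $0\notin\Lambda_g$, then $g\sim e^{v'x}$ and $\Lambda_h=\{v',v+v'\}$. Either $v'=-v$, which is (P3), or $v=-2v'$. In the latter case we scale $x$ so that $v=2$, and \eqref{eq:even} becomes $f\sim e^{2x}\tilde f$. We claim that for $f\in\Per({}_1F_1(a;c;2x))$
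\begin{equation}\label{eq:Bessel}
f\sim e^{2x}\tilde f\quad\Longrightarrow\quad f\sim e^xE(x^2/4)\text{ for some }E\in\mathcal B,
\end{equation}
which gives (P4). Indeed, if $f=re^{2x}\tilde f$, then $r\tilde r=1$. So $r=s/\tilde s$ for a rational $s$, and $e^{-x}f/s$ is even. The formal solutions at $\infty$ behave like $x^{-a}$ and $e^{2x}x^{a-c}$, and comparing the two sides gives $c-2a\in\Z$. By \eqref{eq:Kummer}, $e^{-x}f/s$ is then a $\C(x)$-combination of the functions $\theta^j{}_0F_1(c';x^2/4)$. Taking even parts proves \eqref{eq:Bessel}.

If $0\in\Lambda_g$, then also $\dim V_g=2$, and $\Pi_h$ consists of the nonzero numbers among $v,v',v+v'$. If all three were nonzero, they would lie in an open half-plane, which is impossible. So $v'=-v$, and \eqref{eq:even} holds. Its weight components give an identity of Laurent polynomials in an indeterminate $Z$:
$$
(u_0+u_vZ)(w_0+w_{-v}Z^{-1})=(\tilde w_0+\tilde w_vZ)(\tilde u_0+\tilde u_{-v}Z^{-1}).
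$$
Comparing roots, we find $u/\tilde w=u_0/\tilde w_0$ or $u/\tilde u=u_v/\tilde u_0$. One alternative holds on a dense subset of $G^0$, and all weight spaces are lines. So $f/\tilde g$ spans a $G$-stable line of weight $0$, or $f/\tilde f$ spans one of weight $v$.

In the first case $f\sim\tilde g$, which is (P6). In the second case the irregular point is $\infty$, because $f/\tilde f$ is a Laurent series. After scaling, $f\sim e^{2x}\tilde f$ and $g\sim e^{-2x}\tilde g$, and \eqref{eq:Bessel} gives (P5).

\smallskip
\emph{Case 2: $0\notin\Lambda_f\cup\Lambda_g$.} The factors come from ${}_0F_{n-1}$ and ${}_0F_{n'-1}$, say with $n\le n'$. If $n'=1$, we have (P1). If $n=1<n'$, the points of $\Lambda_h=v+\Pi_g$ have nonzero sum, so $|\Pi_h|=1$. This forces $\Pi_g=\{\pm v\}$, which is (P4).

Let $n\ge2$, and regard a segment as a polygon with two opposite edges. The three sets in \eqref{eq:hull} are regular polygons. The oriented edges of the sum are obtained from those of the summands by adding edges of the same direction. As they all have equal length, the two sets of directions either coincide or are disjoint. A coset of a finite cyclic group can be the disjoint union of two cosets only if these are its halves. Hence $n=n'$, we may take $k=l=1$, and
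$$
\Pi_g=e^{\pi i/n}\Pi_f\qquad\text{or}\qquad\Pi_g=\varrho\,\Pi_f\ \text{ with }\varrho>0 .
$$

In the first case every nonzero sum $v+v'$ has only one representation. Indeed, a nonzero number is a sum of two points of a circle centred at $0$ in at most one way, up to order. For $n\ge4$ the sums have two different nonzero moduli, $2|v|\cos\frac{\pi}{2n}$ and $2|v|\cos\frac{3\pi}{2n}$, which is impossible. So $n\le3$ and $|\Pi_h|=2n$. By \eqref{eq:even}, $u_vw_{v'}=\tilde w_v\tilde u_{v'}$ whenever $v+v'\ne0$. It follows that $u_v/\tilde w_v$ does not depend on $v$, so it equals $u/\tilde w$. As before, $f\sim\tilde g$, which is (P6).

Consider the second case. If $n=2$, then $\varrho=1$, since otherwise $(1-\varrho)v$ would be a weight of $V_h$. This is (P5). If $n\ge3$, number the vertices $v_j$ cyclically and write $u_j,w_j$ for the weight components. The point $v_j+\varrho v_{j+1}$ lies inside an edge, so it is not a weight of $V_h$. Its only possible second representation is $v_{j+1}+\varrho v_j$. Therefore $\varrho=1$ and $u_jw_{j+1}+u_{j+1}w_j=0$, so that $n$ is even and
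\begin{equation}\label{eq:alt}
w_j/u_j=(-1)^jw_0/u_0 .
\end{equation}
The terms of weight $v_j+v_{j+2}$ now do not cancel unless this weight is zero. Hence $n=4$.

By \eqref{eq:nocancel}, $U\ne V_f$ and $W\ne V_g$. The formal monodromy at $\infty$ permutes the constituents and rotates the weights. So in both $V_f$ and $V_g$, the planes spanned by the weight lines with even and with odd $j$ are $G^0$-stable and are interchanged by $\tau$. Write $f=f_0+f_1$ and $g=g_0+g_1$ accordingly. By \eqref{eq:alt}, $\phi=g_0/f_0=-g_1/f_1$ spans a $G^0$-stable line of weight $0$, and $\tau\phi=-\phi$. Hence $g\sim\sqrt x\,(f_0-f_1)$, and Lemma~\ref{lm:bisect} gives (P10).
\end{proof}

\subsection{The non-confluent case}

Let $\sigma_s$ be the monodromy about $s\in\C^*$ along a ray from the origin, slightly deformed if necessary. For $s\in\Sigma_f$, the Galois group of $f$ over $\C(x^k)$ is topologically generated by $\sigma_s$ and the monodromy at $0$, and the latter fixes $f$. Thus $\sigma_sf\ne f$. Moreover, $f$ is an eigenvector of $\sigma_s$ only if $\dim V_f=1$, that is, $f\sim(1-\lambda x^k)^a$.

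\begin{lemma}\label{lm:different}
If $\Sigma_f\ne\Sigma_g$, the pair belongs to \emph{(P1)}, up to the operations in Theorem~\ref{th:main}.
\end{lemma}
\begin{proof}
We may assume that there is $s\in\Sigma_f\setminus\Sigma_g$. For any such $s$ we have $(\sigma_s-1)(uw)=(\sigma_su-u)w$, and $\sigma_s-1$ has rank one on both $V_f$ and $V_h$. Hence $w$ is proportional to $g$ in every branch with $\sigma_su\ne u$.

If there is $t\in\Sigma_g\setminus\Sigma_f$, the branch $(f,\sigma_tg)$ shows that $\dim V_g=1$. By symmetry, $\dim V_f=1$.

Otherwise $\Sigma_g\subsetneq\Sigma_f$. Let $\sigma_-,\sigma_0,\sigma_+$ correspond to three consecutive rays through points of $\Sigma_f$, the middle point lying in $\Sigma_g$. The outer points are then not in $\Sigma_g$. If $\sigma_-$ moves $\sigma_0f$, we use the branch $(\sigma_0f,\sigma_0g)$. If it does not, then by rotational symmetry $\sigma_0$ fixes $\sigma_+f$. We then use the branch $\sigma_0\sigma_+(f,g)=(\sigma_+f,\sigma_0g)$, whose first entry is moved by $\sigma_+$. In both cases $\sigma_0g\in\C g$, so $\dim V_g=1$.

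In this situation $\Sigma_f\setminus\Sigma_g\subset\Sigma_h\subset\Sigma_f$. If $\Sigma_h=\Sigma_f$, then $m=k$ and $g=h/f$ would be a series in $x^k$ up to a rational factor, contrary to $\Sigma_g\subsetneq\Sigma_f$. So some $\sigma_t$ with $t\in\Sigma_g$ is trivial on $V_h=gV_f$. It acts on $V_f$ as a nontrivial scalar, and again $\dim V_f=1$.

Thus $f\sim(1-\lambda x^k)^a$ and $g\sim(1-\mu x^l)^b$. The exponents of $h$ at the points of $\Sigma_h$ agree modulo $\Z$. If $\Sigma_g\subsetneq\Sigma_f$, this forces $a+b\in\Z$ and $\Sigma_f=\Sigma_g\sqcup\Sigma_h$. Otherwise $a-b\in\Z$, and since $a$ is irrational, $\Sigma_h=\Sigma_f\sqcup\Sigma_g$. In each case a coset splits into its two halves, which gives the binomial pairs in (P1).
\end{proof}

From now on $\Sigma_f=\Sigma_g$, so we may take $k=l=1$ and $\Sigma_f=\{1\}$. The monodromy group $\Gamma$ is Zariski dense in $G$. It is generated by $\tau$ and the monodromy $\sigma$ about $1$. The spaces $V_f$ and $V_g$ are irreducible, $\sigma$ is a reflection on each of them, and $\sigma-1$ has rank at most one on $V_h$. Put $\rho_j=\tau^j\sigma\tau^{-j}$.

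Suppose that $\dim V_f=1$. Then $\sigma$ is a nontrivial scalar on a hyperplane of $V_h=fV_g$, so $\dim V_g\le2$. Dimension $1$ gives (P9) with $\nu=1$. In dimension $2$, the second eigenvalue of $\sigma$ on $V_h$ must be $1$, and this is (P2). We may therefore assume that $\dim V_f,\dim V_g\ge2$.

The following observations will be used repeatedly.

\smallskip\noindent
(A) \emph{Let $\dim V_f=2$ and let $\sigma$ have eigenvalues $\pm1$ on $V_f$. If $f\mapsto g$ extends to a $\Gamma$-linear map, we have} (P7). \emph{If $g/\phi\in V_f\setminus\C f$, where $\phi$ is an eigenvector of $\tau$ fixed by $\sigma$, we have} (P8). Indeed, by contiguity $f=Ly_1$ with $c=a+b+\frac12$. In the second case $\phi\sim x^e$, and $g/\phi$ is a second eigenvector of $\tau$. So $c\notin\Z$ and $g/\phi\in\C\,Ly_2$.

\smallskip\noindent
(B) \emph{Let $f=\sum f_i$ and $g=\sum g_i$, $i\in\Z/d$, $d\ge2$, where the summands are permuted cyclically by $\tau$. If $f_ig_j+f_jg_i=0$ for all $i\ne j$, then $d=2$. If in addition $\sigma$ fixes one of the pairs $(f_i,g_i)$, then $g\sim\sqrt x\,(f_0-f_1)$.} Indeed, any two of the ratios $g_i/f_i$ are opposite. So $d=2$, and $\phi=g_0/f_0=-g_1/f_1$ satisfies $\tau\phi=-\phi$ and $\sigma\phi=\phi$.

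\begin{lemma}\label{lm:semisimple}
If $G^0$ is not a torus, the conclusion of Theorem~\ref{th:main} holds.
\end{lemma}
\begin{proof}
The derived group $S$ of $G^0$ is semisimple and acts nontrivially on, say, $V_f$. The $S$-isotypic components of $V_f$ are permuted transitively by $\Gamma$. They have dimension at least $2$, so a reflection cannot move them. They can therefore be written as $U_i=\tau^iU_0$, $i\in\Z/d$, with $\rho_i$ acting nontrivially only on $U_i$. On an isotypic component, $\sigma$ acts as a tensor product of two operators. So the $U_i$ are irreducible by Lemma~\ref{lm:tensor}. The components $f_i=\tau^if_0$ of $f$ are all nonzero, and $Sf$ spans $V_f$.

Suppose that $S$ acts trivially on $V_g$. Then $V_h\supset V_fg$, so $V_h=V_fV_g$. The multiplication map $V_f\otimes V_g\to V_h$ is injective, since a nonzero $S$-stable kernel would contain some $U_i\otimes w$. This contradicts Lemma~\ref{lm:tensor}. Hence there are similar decompositions $V_g=\bigoplus W_j$ and $g=\sum g_j$, with $j\in\Z/d'$.

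Lemma~\ref{lm:Cartan} gives a Cartan component $C\subset U_i\otimes W_j$ that embeds into $V_h$. It is stable under every $\rho_n$. If $\rho_n$ were nontrivial on exactly one of $U_i,W_j$, then $(\rho_n-1)C$ would contain a copy of the other, of dimension at least $2$. Hence $d=d'$ and $i=j$, and conjugating by a power of $\tau$ we may take $i=0$.

Let $\bar u$ be the class of $u$ in $U_0/(\sigma-1)U_0$. For $(u,w)\in Y$, the tensor $(\sigma-1)(u\otimes w)$ projects to $\bar u\otimes(\sigma-1)w$. These projections span at most a line, so $\dim U_0=2$. Likewise $\dim W_0=2$.

By Lemma~\ref{lm:tensor}, $C\ne U_0\otimes W_0$. So $S$ acts on both planes through the same factor $SL_2$, there is an $S$-isomorphism $\iota:U_0\to W_0$, and $C=\operatorname{Sym}^2U_0$. By Schur's lemma $\sigma\iota=\epsilon\,\iota\sigma$ for a scalar $\epsilon$. If $\sigma$ has eigenvalues $1,\alpha$ on $U_0$, it has eigenvalues $\epsilon,\epsilon\alpha,\epsilon\alpha^2$ on $C$, with a single Jordan block when $\alpha=1$. The rank condition forces $\epsilon=1$ and $\alpha=-1$.

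Let $d=1$. By Schur's lemma, $\iota$ commutes with $\tau$ up to a scalar. If $g\in\C\,\iota f$, this scalar is $1$, and (A) gives (P7). Otherwise $f\otimes g$ generates all of $V_f\otimes V_g=C\oplus\Lambda^2U_0$. Since $\sigma=-1$ on $\Lambda^2U_0$, multiplication must annihilate this summand. This means that $\iota$ is multiplication by a function $\phi$. Then $\phi$ is fixed by $\sigma$ and is an eigenvector of $\tau$, so (A) gives (P8).

Let $d\ge2$. The planes $U_i\cong W_i$ belong to different simple factors of $S$. For $i\ne j$, the isotypic component of $h$ of type $U_i\otimes U_j$ is $f_ig_j+f_jg_i$. It must vanish, by Lemma~\ref{lm:tensor} applied to $\rho_i$ on that component of $V_h$. Now (B) and Lemma~\ref{lm:bisect} give (P10), with $F\in\mathcal C$ because $\alpha=-1$.
\end{proof}

\begin{lemma}\label{lm:torus}
If $G^0$ is a torus, the conclusion of Theorem~\ref{th:main} holds.
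\end{lemma}
\begin{proof}
Put $T=G^0$. As $f$ and $g$ are not both algebraic, we may assume that $T$ acts nontrivially on $V_f$. Weights now refer to $T$.

All elements of $G$ are semisimple. So $f=f'+f^*$ and $g=g'+g^*$, where $\sigma$ fixes $f',g'$ and multiplies $f^*,g^*$ by $\alpha,\beta\ne1$. All four terms are nonzero. The terms $f^*g'$, $f'g^*$, $f^*g^*$ of $h$ have eigenvalues $\alpha,\beta,\alpha\beta$, while $\sigma$ has at most one eigenvalue other than $1$ on $V_h$. Hence
\begin{equation}\label{eq:eigen}
\alpha=\beta,\qquad\text{and}\qquad f^*g'+f'g^*=0\quad\text{unless }\alpha=-1 .
\end{equation}
We shall often use the following property.

\smallskip\noindent
(C) \emph{A reflection that moves a weight interchanges two one-dimensional weight spaces and is the identity on all the others.} In particular, the weights of $V_h$ moved by conjugates of $\sigma$ form at most one $\Gamma$-orbit.

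\smallskip
\emph{Step 1: $\sigma$ moves no weight of $V_f$.} The weight spaces are then $U_i=\tau^iU_0$, $i\in\Z/d$, with $\rho_i$ nontrivial only on $U_i$, and $f=\sum f_i$ with all $f_i\ne0$. The stabilizer of $U_0$ is generated by $\tau^d$ and the $\rho_j$. A power of $\tau$ that lies in $T$ fixes each $f_i$, so it is trivial on $V_f$. If $\alpha$ were a root of unity, the character $\det U_0$ of the stabilizer would thus have finite order, and $T$ would act trivially on $V_f$. So $\alpha$ has infinite order. A power of $\sigma$ in $T$ is then a nontrivial scalar on $U_0$, whence $\dim U_0=1$ and $d\ge2$.

By \eqref{eq:eigen} and (C), $V_g$ has the same structure, with $d'$ lines, and we may assume $d'\ge d$. Moreover,
$$
f_0\sum_{j\ne0}g_j+g_0\sum_{i\ne0}f_i=0 .
$$
Applying $\rho_i-1$ gives $f_0g_i+g_0f_i=0$ for $0<i<d$. Subtracting these relations shows that $d'=d$. Now (B) gives $d=2$ and $g\sim\sqrt x\,(f_0-f_1)$. As a function of $\sqrt x$, the component $f_0$ has rational logarithmic derivative and only one finite branch point. This is (P10) with $F\in\mathcal L_1$.

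\smallskip
\emph{Step 2: $\sigma$ moves a weight of $V_f$.} Now $\alpha=\beta=-1$ and $\sigma^2=1$. The weights $\chi_i$, $i\in X$, of $V_f$ are simple. The group $\Gamma$ acts transitively on $X$, with $\sigma$ a transposition, so $\tau$ has at most two cycles. The vectors of $V_f$ fixed by $\tau$ form a line, since otherwise one of them would be fixed by $\sigma$ as well. Hence $f=\sum_{i\in I}f_i$ with $f_i\ne0$, where $I$ is a cycle of $\tau$. By Step~1, either $V_g$ has the same structure or $T$ acts trivially on it. We need one more observation.

\smallskip\noindent
(D) \emph{Let $i$ lie in a cycle of $\tau$ of length $e\le2$, where $e<M=|X|$. Let $y\in K$ be an eigenvector of the stabilizer $\Gamma_i$, fixed by $\tau^e$ and by the conjugates of $\sigma$ in $\Gamma_i$. Then, after a scaling that depends only on $X$, we have $y\in\mathcal L_{M/e}$ in the variable $x^{1/e}$.}

Indeed, $\sigma$ joins the two cycles of $\tau$, so $\tau\sigma$ is an $M$-cycle. The covering attached to $X$ has genus zero and is $x=\mathrm{const}\cdot z^e(1-z)^{M-e}$. As a function of $z$, $y$ has rational logarithmic derivative and moderate growth, and it branches only at $z=1,\infty$. This proves (D). By (C), the hypotheses of (D) hold for $y=f_i$ when $|I|=e<M$.

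\smallskip
\emph{Step 3: the sums $\chi_i+\psi$, for $i\in X$ and $\psi$ a weight of $V_g$, are all distinct.} This includes the case where $T$ is trivial on $V_g$. Each product $f_ig_\psi$ of weight components lies in $V_h$. Consider all $\Gamma$-translates of the pairs of lines $(\C f_i,\C g_\psi)$ with $i\in I$ and $g_\psi\ne0$. By (C) for $V_h$, only one such pair lies over a point of $X$ moved by $\sigma$. By transitivity, only one lies over each point of $X$.

So $g$ is a weight vector, and we obtain a $\Gamma$-equivariant map from $X$ to lines of $V_g$ that takes all of $I$ to $\C g$. The transposition $\sigma$ moves $\C g$, so the fibre over this line is a single point. Thus $I=\{i\}$, and $f,g$ are eigenvectors of $\Gamma_i$. By (C), a conjugate of $\sigma$ in $\Gamma_i$ fixes $f$ and $h$, hence also $g$. Now (D) gives (P9).

\smallskip
\emph{Step 4: two of these sums coincide}, say $\chi_i-\chi_{i'}=\psi'-\psi$ with $i\ne i'$. Give the real span of all the weights a $\Gamma$-invariant inner product. A conjugate $\rho$ of $\sigma$ interchanges two weights of $V_f$, with difference $\delta_\rho$, and two weights of $V_g$, with difference $\delta'_\rho$. Choose $\rho$ moving $i$ and apply $\rho-1$ to the coincidence. This shows that $\delta_\rho$ and $\delta'_\rho$ are parallel. By conjugation the same holds for all $\rho$, so each $\rho$ is the orthogonal reflection along $\delta_\rho$.

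Let $N$ be the group generated by these reflections. Its orbits on $X$, which we call \emph{blocks}, have a common size $n\ge2$ and are permuted cyclically by $\tau$. Let $d$ be their number. The group $N$ is the product of the symmetric groups of the blocks. Let $e_i$ be the orthogonal projection of $\chi_i$ onto the span of the $\delta_\rho$. The $e_i$ from one block are the vertices of a regular simplex centred at $0$, and different blocks span orthogonal subspaces. Counting rearrangements of coordinates gives the following fact.

\smallskip\noindent
(E) \emph{If a vector in the span of the $\delta_\rho$ is not a multiple of some $e_i$, then some reflection moves at least four points of its $N$-orbit.}

\smallskip
By (C) and (E), the weights of $V_g$ project to multiples of the $e_i$. They can therefore be indexed $\Gamma$-equivariantly by $X$, so that $\psi_i$ projects to $te_i$ for a fixed real $t\ne0$. If $n=2$, we choose the indexing with $t>0$. Write $g=\sum_{j\in J}g_j$, where $J$ is a cycle of $\tau$. The weight of $f_ig_j$ projects to $e_i+te_j$.

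Call a pair $(i,j)$ with $i\ne j$ \emph{forbidden} if $i,j$ lie in different blocks, or if $n\ge4$, or if $n=3$ and $t\ne1$. For such a pair $e_i+te_j$ is not a multiple of any $e_{i'}$. By (C) and (E), $\chi_i+\psi_j$ is then not a weight of $V_h$. Comparing coordinates shows that the only other pair that can have the same projection is $(j,i)$, and only if $t=1$. Hence
\begin{equation}\label{eq:forbidden}
(i,j)\in I\times J\text{ forbidden}\quad\Longrightarrow\quad t=1,\quad I=J,\quad f_ig_j+f_jg_i=0 .
\end{equation}
Three cases remain.

\smallskip
\emph{(a) $d\ge2$.} Both $I$ and $J$ meet every block, so \eqref{eq:forbidden} applies. Let $F_b$ be the sum of the $f_i$ in the block $b$. Applying (B) to the block sums gives $d=2$ and $g\sim\sqrt x\,(F_0-F_1)$. Thus $h\sim\sqrt x\,(F_0^2-F_1^2)$. If $n=2$, Lemma~\ref{lm:bisect} gives (P10) with $F\in\mathcal C$. If $n\ge3$, then $F_0$ is a single term $f_i$. Otherwise $F_0^2$ would contribute weights with nonzero projections $2e_i$ and $e_i+e_j$ of different lengths, contrary to (C). So $|I|=2$, and (D) gives (P10) with $F\in\mathcal L_n$.

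\smallskip
\emph{(b) $d=1$, $n=2$.} If $\tau$ is trivial on $X=\{1,2\}$, then $f$ and $g$ are eigenvectors of $\Gamma_1=\Gamma_2$, and (D) gives (P9). Otherwise $I=J=X$. The four products have projections $\pm(1+t)e_1$ and $\pm(1-t)e_1$, so $t=1$ by (C). Again by (C), $\sigma$ fixes the weight component $f_1g_2+f_2g_1$ of $h$.

Write $\sigma f_1=cf_2$ and $\sigma g_1=c'g_2$. If $c=c'$, the map $f_i\mapsto g_i$ is $\Gamma$-linear, and (A) gives (P7). If $c\ne c'$, the invariance of $f_1g_2+f_2g_1$ reads $c'f_1g_2=cf_2g_1$. Then $\phi=g_1/f_1$ satisfies $\sigma\phi=\phi$ and $\tau\phi=(c/c')\phi$. Also $g/\phi=f_1+(c/c')f_2$, so (A) gives (P8).

\smallskip
\emph{(c) $d=1$, $n\ge3$.} If $I=J$ is a single point, (D) gives (P9). Let $I=J$ have several points. Then $t=1$ by \eqref{eq:forbidden}. The terms $f_ig_i$ cannot cancel, so (C) forces $f_ig_j+f_jg_i=0$ for all $i\ne j$ in $I$. By (B), $|I|=2$. Since $\sigma$ joins $I$ to the other cycle of $\tau$, it fixes a point of $I$. Now (B) and (D) give (P10) with $F\in\mathcal L_{n/2}$.

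Finally, let $I\ne J$. By \eqref{eq:forbidden}, $n=3$ and $t=1$. Interchanging $f$ and $g$ if necessary, we may take $I=\{3\}$, $J=\{1,2\}$ and $\sigma=(1\,3)$. The weight of the component $fg_1$ of $h$ projects to $-e_2$. The reflection $\sigma$ fixes this weight and interchanges its two conjugates, so $\sigma(fg_1)=fg_1$ by (C). Hence $\phi=g_1/\sigma f=\sigma g_1/f$ is fixed by $\sigma$. It is also an eigenvector of $\tau$, so $g_1\sim x^e\sigma f$ for some $e\in\C$.

By (D), after scaling, $f=R(z_3)(1-z_3)^{-2r}$. Its continuation $\sigma f$ is a constant multiple of $R(w)(1-w)^{-2r}$, where $w=1-z_{3/2}(\sqrt x)$ for a suitable sign of the root. Since $1-w=\sqrt x\,w^{-1/2}$, we obtain
$$
g_1\sim x^{e'}F(\sqrt x),\qquad\text{where }F(\sqrt x)=R(w)w^r,\quad F\in\mathcal L_{3/2}.
$$
The equality $\tau^2g_1=g_1$ gives $2e'\in\Z$. Therefore $g=g_1+\tau g_1$ is $F_\ev$ or $F_\od$ up to a rational factor. In view of \eqref{eq:norm}, this is (P11).
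\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency is Theorem~\ref{th:list}. For necessity, we have seen that the two factors are of the same kind. Confluent factors are covered by Lemma~\ref{lm:confluent}. Non-confluent factors are covered by Lemma~\ref{lm:different} if $\Sigma_f\ne\Sigma_g$. If $\Sigma_f=\Sigma_g$, they are covered by the discussion following that lemma and by Lemmas~\ref{lm:semisimple} and~\ref{lm:torus}.
\end{proof}

Inspection of the list shows that there is no analogue of Clausen's formula in high order beyond those arising from Lambert's series.

\begin{corollary}
Let $f,g$ be admissible and not both algebraic, and let $fg$ be essentially hypergeometric. If one factor has order at least $5$, then up to rational factors and a substitution $x\mapsto\lambda x^d$, either both factors lie in one class $\mathcal L_\nu$, or they are the even and odd parts of one of its elements. In particular, both are Liouvillian.
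\end{corollary}
\begin{proof}
In all other entries of the list, both factors have order at most $4$.
\end{proof}

Theorems~\ref{th:list} and~\ref{th:main} also settle the existence part of the problem proposed in \cite{Karp}. The identities (P5), (P7) and (P9) allow independent perturbations of their two factors. Others are more rigid, as the following example shows.

\begin{corollary}
Let $F$ be an irreducible ${}_0F_2$ or ${}_2F_0$, and let $f,g\in\Per(F)$. Then $f(x)g(-x)$ is essentially hypergeometric if and only if $f\sim g$.
\end{corollary}
\begin{proof}
Only (P6) contains a divergent factor or a confluent factor of order $3$.
\end{proof}

\section{Concluding remarks}

In terms of coefficients, Theorem~\ref{th:main} describes when the convolution of two hypergeometric terms is again a hypergeometric term, under the stated hypotheses. The following questions are not answered here.

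\begin{enumerate}
\item Which identities have a reducible factor? Besides limits of those in the list, one meets $(F+r)(F-r)=F^2-r^2$ with $r$ rational, and $(2\cosh2x-1)\cosh x=\cosh3x$.

\item Which identities have two algebraic factors? Finite monodromy allows further constructions. For example, the product of the two Lagrange resolvents of the three roots of $w(1-w)^3=x$ near $w=1$ is a polynomial in the fourth root $z_4$.

\item Theorem~\ref{th:list} does not give the characteristic polynomials of the perturbed identities. Can they be written explicitly in all cases, as in \cite{Karp,KS,MP}?

\item What is the corresponding list for three or more factors, for arguments such as $4x(1-x)$, or for basic hypergeometric series?
\end{enumerate}

\end{document}
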